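\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\def\RR{\mathbb{R}} \def\CC{\mathbb{C}} \def\DD{\mathbb{D}}
\def\ZZ{\mathbb{Z}} \def\EE{\mathbb{E}}
\def\tG{\tilde G} \def\eps{\varepsilon} \def\HH{\mathcal{H}^1}

\title{The Green function of the Laplacian with drift in planar domains without boundary regularity\footnote{2020 Mathematics Subject Classification: 35J08, 31A35, 30C35, 60J45. Key words and phrases: Green function, drift, conditioned Brownian motion, hyperbolic geodesic.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to multiplicative constants, the Green function of $\Delta+b\cdot\nabla$ in arbitrary simply connected planar domains and, for small Lipschitz drifts, in all planar domains of finite area. In a bounded simply connected domain it is comparable with the classical Green function for every bounded drift if and only if the inner diameter of the domain is finite.
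\end{abstract}

\section{Introduction}
Cranston and McConnell \cite{CM} discovered that the expected lifetime of conditioned Brownian motion in a planar domain is at most a constant times the area, however rough the boundary may be. Chung \cite{Ch} gave a short proof. Bass and Burdzy \cite{BB} later obtained the conditional gauge theorem for all bounded planar domains, and Hansen \cite{Ha} found an analytic proof of the underlying 3G inequality. Thus in the plane no boundary regularity is needed to compare the Green functions of $\Delta+V$ and $\Delta$.

Much less is known about the operator
$$L=\Delta+b\cdot\nabla\,.$$
Cranston and Zhao \cite{CZ} showed that its Green function $\tG$ is comparable with the Green function $G$ of $\Delta$ in bounded Lipschitz domains, under integral conditions on $b$. Ifra and Riahi \cite{IR} and Kim and Song \cite{KS} allowed more singular drifts in $C^{1,1}$ domains. Ancona's comparison theorem \cite{An} applies in hyperbolic geometry when the perturbation is dominated by an integrable function of the distance to a base point. Drifts of the size of the inverse distance to the boundary were recently studied by Hofmann \cite{Ho} and Pathak \cite{Pa}. Each of these results restricts the domain, or ties the decay of the drift to its geometry. To our knowledge it has remained open whether the Cranston--Zhao theorem, like the conditional gauge theorem, holds in all bounded planar domains, and what should replace it otherwise. We show that it fails, we find the simply connected domains in which it holds, and we give the replacement.

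We identify $\RR^2$ with $\CC$. Let $D\subset\CC$ be a domain with area $|D|$, let $\delta(z)=\dist(z,D^c)$, and let $\lambda(z)|dz|$ be the hyperbolic metric of $D$, of curvature $-1$. We always assume that $b\in L^p_{\rm loc}(D)$ for some $p>2$. For distinct $x,y\in D$ we put
$$
m(z)=\frac{G(x,z)G(z,y)}{G(x,y)}\,,\qquad
J(z)=\frac{G(x,z)\nabla_zG(z,y)}{G(x,y)}\,,
$$
and we define
$$
W(x,y)=\int_D b\cdot J\,dz\,,\qquad
[V]=\sup_{x\in D}\int_D\big(1+G(x,z)\big)|V(z)|\,dz\,.
$$
Thus $GW$ is the term of first order in the perturbation series for $\tG$.

\begin{thm}\label{t1}
There are absolute constants $C<\infty$ and $\eps>0$ such that the following holds for every simply connected domain $D\ne\CC$ and all distinct $x,y\in D$.

{\rm (a)} If $[\,|b|^2]<\infty$, then
$$\Big|\log\frac{\tG(x,y)}{G(x,y)}-W(x,y)\Big|\le C\,[\,|b|^2]\,.$$

{\rm (b)} If $|b|\le\eps\lambda$, then
$$\Big|\log\frac{\tG(x,y)}{G(x,y)}-W(x,y)\Big|\le C\int_D m\,|b|^2dz\,.$$
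\end{thm}

Part (a) requires no smallness. It gives $\tG\approx Ge^W$ whenever $|D|<\infty$ and $b\in L^p(D)$ with $p>2$. Part (b) allows drifts as singular as a small multiple of $1/\delta$. In general $W$ is unbounded, and the next result tells exactly when the factor $e^W$ may be dropped. Recall that the inner diameter of $D$ is its diameter in the metric given by the infimum of the lengths of curves in $D$.

\begin{thm}\label{t2}
Let $D$ be bounded and simply connected, and let $2<p\le\infty$. Then $\tG$ and $G$ are comparable for every $b\in L^p(D)$ if and only if
\begin{equation}\label{e:crit}
\sup_\gamma\int_\gamma\delta^{-1/(p-1)}\,ds<\infty\,,
\end{equation}
where $\gamma$ runs over the hyperbolic geodesics of $D$. In particular, they are comparable for every bounded $b$ if and only if $D$ has finite inner diameter.
\end{thm}

For Lipschitz drifts the estimate becomes explicit, and it extends to domains of arbitrary connectivity. We write $\int_\gamma b$ for the line integral of $b$ along $\gamma$, and $|\gamma|$ for the hyperbolic length of $\gamma$.

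\begin{thm}\label{t3}
There are absolute constants $C<\infty$ and $\eps>0$ with the following property. Let $|D|<\infty$, let $\beta=\|b\|_\infty^2+\|\nabla b\|_\infty<\infty$, and let $x,y\in D$ be distinct.

{\rm (a)} If $D$ is simply connected and $\gamma$ is the hyperbolic geodesic from $x$ to $y$, then
$$\Big|\log\frac{\tG(x,y)}{G(x,y)}-\frac12\int_\gamma b\,\Big|\le C\beta|D|\,.$$

{\rm (b)} If $D$ is any domain with $\beta|D|\le\eps$, then
\begin{equation}\label{e:series}
C^{-1}\tG(x,y)\le\sum_\gamma\log\coth\frac{|\gamma|}{2}\;
\exp\Big(\frac12\int_\gamma b\Big)\le C\,\tG(x,y)\,,
\end{equation}
where $\gamma$ runs over all hyperbolic geodesics of $D$ from $x$ to $y$.
\end{thm}

\begin{cor}\label{c1}
Let $b\in C^1(\RR^2)$. Then $\tG$ and $G$ are comparable in every Jordan domain if and only if $b$ is a gradient.
\end{cor}

For instance, for the rotation $b(x)=(-x_2,x_1)$ there is a Jordan domain spiralling into the origin such that $\tG(x,y)/G(x,y)\approx|x|/|y|$ along its central curve.

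Since $W$ is unbounded, the perturbation series cannot be dominated by a multiple of $G$. We work with $\log(\tG/G)$ instead. Section~\ref{s2} collects estimates of $m$ and $J$. In Section~\ref{s3} we derive an equation for the logarithm and compare $W$ with the line integral. The main estimates are in Section~\ref{s4}. There large drifts are handled by observing that $\tG(\cdot,y)$ has no critical points, and that the equation for the logarithm of its gradient is nonlinear only through the \emph{direction} of the gradient. Hardy's inequality controls this direction. The theorems are proved in Sections~\ref{s5} and~\ref{s6}, and two auxiliary lemmas in the Appendix.

Some comments on the methods are in order. The expression $Ge^W$ is known in wave propagation as the Rytov approximation. For potentials of one sign, bounds by exponentials of multiples of the first order term are due to Grigor'yan and Hansen \cite{GH} and Frazier, Nazarov and Verbitsky \cite{FNV}. Exponentials of linear functionals of the coefficients, with quadratic errors, also occur in the local asymptotics of Kozlov and Maz'ya \cite{KM} and Maz'ya and McOwen \cite{MM}. The logarithm of the complex gradient comes from the similarity principle of Carleman, Bers and Vekua. Its $W^{1,2}$ estimate for $L^2$ coefficients, and the equation for the argument, appear in Baratchart, Borichev and Chaabi \cite{BBC}. For $b=0$ the sum in (\ref{e:series}) is Myrberg's series for $2\pi G$ \cite{My}.

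We do not obtain an estimate for large drifts in multiply connected domains. Some smallness is necessary for (\ref{e:series}): in an annulus centered at the origin the series diverges for large multiples of the rotation, while $\tG$ is finite.

\section{Preliminaries}\label{s2}
The letter $c$ denotes positive absolute constants, which may change from line to line. In the proofs, $\approx$ means comparability with such constants, unless stated otherwise. We let $\DD$ be the unit disc and $\nabla^\perp=(-\partial_2,\partial_1)$.

The Green functions are normalized so that $-\Delta G(\cdot,y)$ and $-L\tG(\cdot,y)$ equal the Dirac mass at $y$. In a general domain they are the increasing limits of the Green functions of smooth relatively compact subdomains. When finite, they are the minimal nonnegative solutions of these equations. The isoperimetric inequality gives the classical bound $|\{G(x,\cdot)>s\}|\le|D|e^{-4\pi s}$. Hence
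\begin{equation}\label{e:area}
\int_DG(x,z)\,dz\le\frac{|D|}{4\pi}\,,\qquad
[V]\le C(r)\,|D|^{1-1/r}\|V\|_r\,,\quad 1<r\le\infty\,.
\end{equation}

Let $f$ be a conformal map onto $D$. Then $\Delta(u\circ f)+\hat b\cdot\nabla(u\circ f)=|f'|^2(Lu)\circ f$, where
\begin{equation}\label{e:pull}
\hat b=\overline{f'}\;b\circ f\,.
\end{equation}
If $b$ is replaced by $\hat b$, then $\tG$, $W$, $[\,|b|^2]$, $\int m|b|^2$, $|b|/\lambda$ and $\int_\gamma b$ are preserved, while $\dv b$ and $\curl b$ are multiplied by $|f'|^2$. In particular Theorem~\ref{t1} is conformally invariant.

Every simply connected $D\neq\CC$ with two marked points $x,y$ is conformally equivalent to the strip
$$\Sigma=\{\zeta=\xi+i\eta:\ |\eta|<\pi/2\}$$
with the marked points $0$ and $\rho$, where $\rho$ is the hyperbolic distance between $x$ and $y$. Let $\rho_1$ and $\rho_2$ be the hyperbolic distances from $\zeta\in\Sigma$ to $0$ and to $\rho$. We put
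$$k(r)=\log(e+1/r)\,,\qquad E(\zeta)=e^{-2\dist(\xi,[0,\rho])}\cos^2\eta\,.$$

\begin{lem}\label{l:ker}
For $D=\Sigma$, $x=0$ and $y=\rho$ we have
\begin{equation}\label{e:mJ}
m\approx E\,\frac{k(\rho_1)k(\rho_2)}{k(\rho)}\,,\qquad
|J|\approx\frac{E}{\cos\eta}\,\frac{k(\rho_1)(1+1/\rho_2)}{k(\rho)}\,.
\end{equation}
Consequently,
\begin{align}
m&\le c\,\big(1+G(x,\cdot)+G(y,\cdot)\big)\,,\label{e:3G}\\
|J|&\le c\,\frac{E}{\cos\eta}\Big(1+\frac1{|\zeta|}+\frac1{|\zeta-\rho|}\Big)\,.\label{e:J}
\end{align}
\end{lem}
\begin{proof}
In $\Sigma$ we have $\lambda=1/\cos\eta$, $\cosh\rho_1=\cosh\xi/\cos\eta$ and $\cosh\rho_2=\cosh(\xi-\rho)/\cos\eta$. Hence $e^{\rho-\rho_1-\rho_2}\approx E$. At hyperbolic distance $r$ from the pole,
$$2\pi G=\log\coth(r/2)\approx e^{-r}k(r)\,,\qquad
2\pi|\nabla G|=\lambda/\sinh r\approx\lambda e^{-r}(1+1/r)\,.$$
This gives (\ref{e:mJ}). Since $\rho\le2\max(\rho_1,\rho_2)$, we have $k(\max(\rho_1,\rho_2))\le ck(\rho)$, and (\ref{e:3G}) follows. If $\rho_2\le\rho_1$, then the last fraction in (\ref{e:mJ}) is at most $c(1+1/\rho_2)$. If $\rho_1<\rho_2$, then it is at most $c(1+1/\rho_1)$, because $(1+1/r)/k(r)$ decreases in $r$. As $\lambda\ge1$, we get (\ref{e:J}).
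\end{proof}

Inequality (\ref{e:3G}) is the usual 3G inequality, and by invariance it holds in every simply connected domain. By (\ref{e:J}), the integrals $\int|b||J|$ and $\int m|b|^2$ are finite under either hypothesis of Theorem~\ref{t1}.

We will use two standard exponential inequalities. Let $I$ be a side of a square $Q$, and let $\langle\cdot\rangle_I$ denote the mean over $I$. Then
\begin{equation}\label{e:LM}
\log\langle e^\chi\rangle_I\le\langle\chi\rangle_I+c\int_Q|\nabla\chi|^2\,.
\end{equation}
Indeed, reflect $\chi$ in the sides perpendicular to $I$ and map the resulting cylinder onto an annulus. By the trace theorem, (\ref{e:LM}) then follows from the Lebedev--Milin inequality on the circle \cite{OPS}. Secondly, for a random variable $Y$ and real numbers $y_0$ and $A>0$,
\begin{equation}\label{e:sg}
\EE\, e^{(Y-y_0)^2/A}\le4\quad\text{implies}\quad\log\EE\, e^Y\le\EE\, Y+cA\,,
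\end{equation}
see \cite[Sections 2.5 and 2.6]{Ve}.

The next two lemmas are proved in the Appendix. The first one is the Cranston--McConnell inequality for $L$.

\begin{lem}\label{l:life}
If $D$ is a domain of finite area and $\|b\|_\infty^2|D|\le1$, then $\tG$ is finite off the diagonal and
$$\int_D\tG(x,z)\tG(z,y)\,dz\le c\,|D|\,\tG(x,y)\,.$$
\end{lem}

\begin{lem}\label{l:int}
Let $f$ map $\Sigma$ conformally onto a bounded domain $D$, and let $1\le q<2$. Then
$$\int_\Sigma|f'|^{2-q}\cos^q\eta\;d\xi\,d\eta\le C(q)\Big(\int_\RR|f'(\xi)|^{2-q}d\xi+(\diam D)^{2-q}\Big)\,.$$
\end{lem}

\section{Logarithmic perturbation formula}\label{s3}
In the disc we write $h=G(\cdot,0)$.

\begin{lem}\label{l:red}
If $D=\DD$ and $b\in L^p(\DD)$ with $p>2$, then $\tG(\cdot,0)-h$ is bounded. Furthermore, it suffices to prove Theorem~\ref{t1} for $D=\DD$, $y=0$ and $b\in C_c^\infty(\DD\setminus\{0\})$.
\end{lem}
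\begin{proof}
We may assume that $p<\infty$. Choose $q<2$ with $1/r:=1/p+1/q<1$. The operator $T_bu=G(b\cdot\nabla u)$ maps $W^{1,q}_0(\DD)$ into $W^{2,r}(\DD)\subset C(\overline\DD)$, with norm at most a constant times $\|b\|_p$. It is compact on $W_0^{1,q}(\DD)$. If $u=T_bu$, then $u\in W^{2,p}$ by iteration, and $u=0$ by Aleksandrov's maximum principle \cite[Theorem 9.1]{GT}. So $I-T_b$ is invertible, and $\tG(\cdot,0)=(I-T_b)^{-1}h$. It follows that $\tG(\cdot,0)-h$ belongs to $C(\overline\DD)$ and depends continuously on $b\in L^p(\DD)$.

In Theorem~\ref{t1} we may take $D=\DD$ and $y=0$ by invariance. The hypotheses are inherited by the discs $s\DD$, $s<1$, and $[\,|b|^2]$ does not increase. As $s\to1$, the Green functions of $s\DD$ increase to those of $\DD$. The gradient $\nabla G(\cdot,0)$ does not depend on $s$, so $W$ and $\int m|b|^2$ converge by dominated convergence. We may therefore assume that $b\in L^p(\DD)$.

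We now approximate $b$ in $L^p$ by cutting off and mollifying. All the terms in Theorem~\ref{t1} converge, by the first paragraph, (\ref{e:area}) and Lemma~\ref{l:ker}. In case (b) the approximations may be chosen to satisfy the hypothesis with $2\eps$ in place of $\eps$.
\end{proof}

Suppose that $u=he^v$ solves $Lu+Vu=0$ in $\DD\setminus\{0\}$. A direct computation gives
\begin{equation}\label{e:log}
-\Delta(hv)=b\cdot\nabla h+h\big(|\nabla v|^2+b\cdot\nabla v+V\big)\,.
\end{equation}
The following lower bound is an analytic form of Jensen's inequality for the Girsanov and Feynman--Kac weights, compare \cite{GH}.

\begin{lem}\label{l:low}
Let $b$ and $V$ be bounded on $\DD$. Suppose that $u\ge\tG(\cdot,0)$ solves $Lu+Vu=0$ in $\DD\setminus\{0\}$. Then, with $y=0$,
$$\log\frac{u(x)}{G(x,0)}\ge W(x,0)+\int_\DD m\,\big(V-|b|^2/4\big)\,dz\,.$$
\end{lem}
\begin{proof}
Since $|\nabla v|^2+b\cdot\nabla v\ge-|b|^2/4$, it follows from (\ref{e:log}) that
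$$hv-G\big(b\cdot\nabla h+(V-|b|^2/4)h\big)$$
is superharmonic in $\DD\setminus\{0\}$. The Green potential here is continuous on $\overline\DD$ and vanishes on $\partial\DD$. We have $hv\ge h\log(\tG(\cdot,0)/h)$. By Lemma~\ref{l:red} this is bounded below near $0$. By Hopf's lemma its lower limit at $\partial\DD$ is nonnegative. The minimum principle yields the result.
\end{proof}

\begin{lem}\label{l:geo}
Let $D\neq\CC$ be simply connected, let $b$ be locally Lipschitz with $\int|b||J|<\infty$, and let $\gamma$ be the geodesic from $x$ to $y$. Then
$$\Big|W(x,y)-\frac12\int_\gamma b\,\Big|\le c\int_D\big(m+G(x,\cdot)+G(y,\cdot)\big)\big(|\dv b|+|\curl b|\big)\,dz\,.$$
\end{lem}
\begin{proof}
We may take $D=\DD$ and $y=0$. Passing to $s\DD$ does not change $\gamma$, so we may also assume that $b$ is Lipschitz on $\overline\DD$.

Let $J^*$ be defined as $J$, with $x$ and $y$ exchanged. Then $J+J^*=\nabla m$. The field $J-J^*$ vanishes on $\partial\DD$, and we extend it by zero. Its divergence is the Dirac mass at $x$ minus the Dirac mass at $y$. This is also the divergence of the tangent measure $\dot\gamma\,ds$ of $\gamma$. Therefore
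$$(J-J^*)\,dz-\dot\gamma\,ds=\nabla^\perp\psi\,,$$
where $\psi$ is continuous off $\gamma$ and vanishes off $\DD$. Integrating by parts we get
$$2W(x,y)-\int_\gamma b=-\int_\DD m\,\dv b\,dz-\int_\DD\psi\,\curl b\,dz\,.$$

To estimate $\psi$ we pass to $\Sigma$. Both $J$ and $J^*$ satisfy (\ref{e:J}). We integrate this bound along the vertical segment from $\zeta$ to the nearer side of $\Sigma$, and obtain
$$|\psi|\le cE\,\big(k(\rho_1)+k(\rho_2)\big)\,.$$
If $\rho\ge1$, then this is at most $cm$, by (\ref{e:mJ}). If $\rho<1$, then $E\approx e^{-2\rho_1}\approx e^{-2\rho_2}$, and so $|\psi|\le c\,(G(x,\cdot)+G(y,\cdot))$.
\end{proof}

\section{Results on the cylinder}\label{s4}
In this section $D=\DD$, $y=0$ and $b\in C_c^\infty(\DD\setminus\{0\})$. We use the coordinates $z=e^{-\zeta}$, where $\zeta=t+i\varphi$ belongs to the cylinder
$$S=(0,\infty)\times(\RR/2\pi\ZZ)\,.$$
We transform $b=(b_1,b_2)$ by (\ref{e:pull}) and keep its name. Gradients, distances and integrals refer to $S$. We may assume that $x=(T,0)$.

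We have $2\pi h=t$. Let $u=2\pi\tG(\cdot,0)$. Then $u$ is smooth on $\overline S$ and $Lu=0$. At $t=0$ we have $u=0$, and $u_t>0$ by Hopf's lemma. For large $t$ the function $u-t$ is bounded and harmonic, so its derivatives decay exponentially. Our goal is to bound
$$v=\log(u/t)=\log\big(\tG(\cdot,0)/G(\cdot,0)\big)$$
from above.

\begin{lem}\label{l:angle}
There are smooth real functions $\sigma$ and $\theta$ on $\overline S$ such that $u_t-iu_\varphi=e^{\sigma+i\theta}$ and $\theta=0$ at $t=0$. With $\nu=(\cos\theta,-\sin\theta)$ they satisfy
\begin{equation}\label{e:hodge}
\nabla\sigma+\nabla^\perp\theta=-(b\cdot\nu)\,\nu\,,
\end{equation}
and
\begin{equation}\label{e:en}
\|\nabla\sigma\|_2+\|\nabla\theta\|_2+\|(1+1/t)\sin\theta\|_2\le c\|b\|_2\,.
\end{equation}
\end{lem}
\begin{proof}
Let $F=u_t-iu_\varphi$. Then $2\bar\partial F=\Delta u=-b\cdot\nabla u$, so $|\bar\partial F|\le|b||F|/2$. By the similarity principle (see \cite[Section 3]{BBC}), the zeros of $F$ are isolated and have positive index. Since $F>0$ at $t=0$ and $F\to1$ as $t\to\infty$, the winding number of $F$ vanishes at both ends of $S$. Hence $F$ has no zeros, and it has a single-valued logarithm $\sigma+i\theta$ which is real at $t=0$.

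We have $\nabla u=e^\sigma\nu$ and $2\bar\partial(\sigma+i\theta)=-(b\cdot\nu)e^{-i\theta}$, which is (\ref{e:hodge}). The fields $\nabla\sigma$ and $\nabla^\perp\theta$ decay exponentially, and they are orthogonal in $L^2(S)$ because $\theta=0$ at $t=0$. Thus $\|\nabla\sigma\|_2^2+\|\nabla\theta\|_2^2\le\|b\|_2^2$.

Hardy's inequality gives $\|t^{-1}\sin\theta\|_2\le2\|\theta_t\|_2$. On each circle $t={\rm const}$ the derivative $u_\varphi$ has a zero, and therefore so does $\sin\theta$. Poincar\'e's inequality on these circles gives $\|\sin\theta\|_2\le2\|\theta_\varphi\|_2$.
\end{proof}

\begin{lem}\label{l:large}
We have $v(x)\le W(x,0)+c\kappa$, where $\kappa=\int_S(1+t)|b|^2$.
\end{lem}
\begin{proof}
Let $u_1=t\,W(\cdot,0)$. This is the bounded solution of $\Delta u_1=-b_1$ which vanishes at $t=0$. Put $\sigma_1=\partial_tu_1$, $\theta_1=-\partial_\varphi u_1$ and $e_1=(1,0)$. Then
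\begin{equation}\label{e:hodge1}
\nabla\sigma_1+\nabla^\perp\theta_1=-(b\cdot e_1)\,e_1\,,
\end{equation}
and $\|\nabla\sigma_1\|_2\le\|b\|_2$ by orthogonality, as before.

Let $n=\lceil T\rceil$ and $a=T/n$. Thus $a\le1$, and $a>1/2$ unless $n=1$. We divide the segment from $(0,0)$ to $x$ into the pieces $I_j=((j-1)a,ja)\times\{0\}$, and we put $\alpha_j=\langle\sigma_1\rangle_{I_j}$. Since $u_t\le e^\sigma$,
\begin{equation}\label{e:means}
e^{v(x)}\le\frac1n\sum_{j=1}^n\langle e^\sigma\rangle_{I_j}\,,\qquad
W(x,0)=\frac1n\sum_{j=1}^n\alpha_j\,.
\end{equation}

Step 1. We claim that
\begin{equation}\label{e:quad}
\langle|\sigma-\sigma_1|\rangle_{I_j}\le c\|b\|_2^2\,,\qquad j=1,\ldots,n\,.
\end{equation}
By (\ref{e:hodge}) and (\ref{e:hodge1}),
$$R:=\nabla(\sigma-\sigma_1)+\nabla^\perp(\theta-\theta_1)=(b\cdot e_1)e_1-(b\cdot\nu)\nu\,.$$
The difference of the orthogonal projections on $e_1$ and on $\nu$ has norm $|\sin\theta|$. Hence $|R|\le|b||\sin\theta|$. For $\zeta,\zeta'\in S$, $z=e^{-\zeta}$ and $z'=e^{-\zeta'}$, let
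$$N_\zeta(\zeta')=\frac1{2\pi}\log\frac{|z'|}{|z-z'|\,|1-\bar zz'|}\,.$$
Then $-\Delta N_\zeta$ is the Dirac mass at $\zeta$, the normal derivative of $N_\zeta$ vanishes at $t=0$, and $|\nabla N_\zeta(\zeta')|\le c(1+|\zeta-\zeta'|^{-1})$. Since $\sigma-\sigma_1\to0$ as $t\to\infty$ and $\theta-\theta_1=0$ at $t=0$, Green's formula gives $(\sigma-\sigma_1)(\zeta)=\int_SR\cdot\nabla N_\zeta$. Therefore
$$\langle|\sigma-\sigma_1|\rangle_{I_j}\le c\,\|b\|_2\,\|(1+K)\sin\theta\|_2\,,$$
where $K(\zeta')$ is the mean of $|\zeta-\zeta'|^{-1}$ over $\zeta\in I_j$.

Let $Q=\{(j-2)a<t<(j+1)a,\ |\varphi|<a\}\cap S$. Considering the cases $n=1$ and $n\ge2$ separately, we see that $K\le2(1+1/t)$ off $Q$, and $1/a\le2(1+1/t)$ on $Q$. The singularity of $K$ along $I_j$ is logarithmic, so by scaling $\|K\|_{L^4(Q)}\le ca^{-1/2}$. Sobolev's inequality gives
$$\|K\sin\theta\|_{L^2(Q)}\le ca^{-1/2}\|\sin\theta\|_{L^4(Q)}
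\le c\|\nabla\theta\|_2+ca^{-1}\|\sin\theta\|_{L^2(Q)}\,.$$
Now (\ref{e:quad}) follows from (\ref{e:en}).

Step 2. We claim that
\begin{equation}\label{e:disc}
\frac1n\sum_{j=1}^ne^{\alpha_j}\le e^{W(x,0)+c\kappa}\,.
\end{equation}
We may assume that $n\ge2$. Let $\mu(t)$ be the mean of $\sigma_1(t,\cdot)$ over the circle. By the trace and Poincar\'e inequalities on $((j-1)a,ja)\times(\RR/2\pi\ZZ)$, we have $|\alpha_j-\mu(ja)|\le c\|\nabla\sigma_1\|_2\le c\sqrt\kappa$. By (\ref{e:hodge1}), $-\mu'(t)$ is the mean of $b_1(t,\cdot)$. Hence
$$|\mu(ja)-\mu(T)|^2\le\int_{ja}^Tt\,\mu'(t)^2dt\int_{ja}^T\frac{dt}t\le\kappa\log\frac nj\,.$$
It follows that $(\alpha_j-\mu(T))^2\le\frac A2\log(en/j)$ with $A=c\kappa$. Since $\frac1n\sum_j(en/j)^{1/2}\le4$, we may apply (\ref{e:sg}) to $Y=\alpha_j$ with $j$ chosen uniformly. This gives (\ref{e:disc}).

Step 3. By (\ref{e:LM}), (\ref{e:en}) and (\ref{e:quad}) we have $\langle e^\sigma\rangle_{I_j}\le e^{\alpha_j+c\kappa}$. The lemma follows from (\ref{e:means}) and (\ref{e:disc}).
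\end{proof}

\begin{lem}\label{l:small}
If $|b|\le\eps/t$, with a sufficiently small absolute constant $\eps$, then $v(x)\le W(x,0)+c\int_Sm|b|^2$.
\end{lem}
\begin{proof}
We regard functions on $S$ as functions of $X=(X',\varphi)\in\RR^3\times\RR$, with $t=|X'|$. The Laplacian of $\RR^4$ then acts by $\Delta_4w=t^{-1}\Delta(tw)$. Let $X_0$ be a point corresponding to $x$, and let $\Gamma(X)=|X-X_0|^{-2}/(4\pi^2)$. Then
\begin{equation}\label{e:four}
\int_Sm\,g=\int_{\RR^4}\Gamma g\,dX\,,\qquad g\ge0\,.
\end{equation}
Indeed, for $g\in C_c^\infty(S)$ both sides, as functions of $X_0$, solve $-\Delta_4w=g$ and tend to $0$ as $t\to\infty$.

Near $t=0$ the function $u$ has an odd harmonic extension, so $v$ is smooth on $\RR^4$. By (\ref{e:log}),
$$-\Delta_4v=F/t\,,\qquad F=b_1+t\big(|\nabla v|^2+b\cdot\nabla v\big)\,.$$
As $t\to\infty$ we have $v\to0$ and $F/t=O(t^{-4})$. Hence $v$ is the Newtonian potential of $F/t$. Since $J=me_1/t$, we get from (\ref{e:four}) that
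\begin{equation}\label{e:rem}
v(x)=W(x,0)+\int_Sm\big(|\nabla v|^2+b\cdot\nabla v\big)\,,
\end{equation}
with an absolutely convergent integral. We also get
\begin{equation}\label{e:grad}
|\nabla v|\le c\,\mathcal I(|F|/t)\,,\qquad\text{where}\quad
\mathcal Ig(X)=\int_{\RR^4}\frac{g(Y)\,dY}{|X-Y|^3}\,.
\end{equation}
Integrating first in the last variable, we find that
\begin{equation}\label{e:riesz}
\mathcal I(t^{-s})=C(s)\,t^{1-s}\,,\qquad1<s<3\,.
\end{equation}

Let $M=\sup t|\nabla v|$. By (\ref{e:grad}) and (\ref{e:riesz}), $M\le c_1(\eps+\eps M+M^2)$. For small $\eps$ this excludes the value $M=2c_1\eps$. The same holds for the drifts $sb$, $0\le s\le1$. For these drifts $\tG(\cdot,0)-h$ is continuous in $s$ with values in $C^1(\overline\DD)$. Thus $M$ is continuous in $s$, and it vanishes at $s=0$. We conclude that $M<2c_1\eps$, and so
\begin{equation}\label{e:F}
|F|\le|b|+c\,\eps|\nabla v|\,.
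\end{equation}

We next check that
\begin{equation}\label{e:schur}
\mathcal I(\Gamma t^{-3/2})\le c\,\Gamma t^{-1/2}\,.
\end{equation}
Fix $X$, and let $t=|X'|$, $r=|X-X_0|$ and $B=B(X_0,r/2)$. Off $B$ we have $\Gamma(Y)\le4\Gamma(X)$, and (\ref{e:riesz}) applies. The contribution of $B$ is at most
$$cr^{-3}\int_B|Y-X_0|^{-2}|Y'|^{-3/2}dY\,.$$
If $t\ge3r$, then $|Y'|\ge t/2$ on $B$, and the integral is at most $cr^2t^{-3/2}$. If $t<3r$, then we bound it by
$$\pi\int_{|Y'-X_0'|<r}|Y'-X_0'|^{-1}|Y'|^{-3/2}dY'\le cr^{1/2}\,.$$
In both cases the contribution is at most $cr^{-2}t^{-1/2}$, and (\ref{e:schur}) follows.

By (\ref{e:grad}), the Cauchy--Schwarz inequality and (\ref{e:riesz}),
$$|\nabla v|^2\le c\,\mathcal I(t^{-5/2})\,\mathcal I(t^{1/2}F^2)=c\,t^{-3/2}\,\mathcal I(t^{1/2}F^2)\,.$$
We integrate this against $\Gamma$ and use the symmetry of $\mathcal I$, (\ref{e:schur}), (\ref{e:four}) and (\ref{e:F}). This gives
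$$\int_Sm|\nabla v|^2\le c\int_SmF^2\le c\int_Sm|b|^2+c\,\eps^2\int_Sm|\nabla v|^2\,.$$
For small $\eps$ the last term is absorbed, and (\ref{e:rem}) ends the proof.
\end{proof}

\section{Proofs of Theorem~\ref{t1} and Theorem~\ref{t2}}\label{s5}
\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{l:red} we may work in the setting of Section~\ref{s4}. Lemma~\ref{l:low} with $V=0$ gives the lower bound in (b). By (\ref{e:3G}) it also gives the lower bound in (a). The upper bound in (a) is Lemma~\ref{l:large}, because $\kappa\le2\pi[\,|b|^2]$. The upper bound in (b) is Lemma~\ref{l:small}, because in the coordinates of $S$ the hyperbolic density of $\DD$ is $1/\sinh t\le1/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $q\in[1,2)$ be the exponent conjugate to $p$. For $b\in L^p(D)$ we have $[\,|b|^2]<\infty$ by (\ref{e:area}). By Theorem~\ref{t1}(a), $\tG$ and $G$ are then comparable if and only if $W$ is bounded. For fixed $x,y$ the function $J$ is in $L^q$ near $y$ and in $L^2$ elsewhere, so $J\in L^q(D)$. By the uniform boundedness principle, comparability holds for all $b\in L^p(D)$ if and only if
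\begin{equation}\label{e:Jq}
\sup_{x\ne y}\|J\|_{L^q(D)}<\infty\,.
\end{equation}

Let $f:\Sigma\to D$ be conformal, with $f(0)=x$ and $f(\rho)=y$. Let $J_\Sigma$ be the kernel of Lemma~\ref{l:ker}. Then
$$\|J\|_{L^q(D)}^q=\int_\Sigma|J_\Sigma|^q\,|f'|^{2-q}\,d\xi\,d\eta\,.$$
By Koebe's theorem $\delta\circ f\approx|f'|\cos\eta$. Since $q-1=1/(p-1)$, along the geodesic $f(\RR)$ we have $\delta^{-1/(p-1)}ds\approx|f'(\xi)|^{2-q}d\xi$.

If $\rho\ge1$, then $|J_\Sigma|\ge c$ on $[0,\rho]\times[-1,1]$ by (\ref{e:mJ}). By the distortion theorem, $\|J\|_q^q\ge c\int_0^\rho|f'(\xi)|^{2-q}d\xi$. Thus (\ref{e:Jq}) implies (\ref{e:crit}).

Conversely, by (\ref{e:J}) the discs $|\zeta|<1$ and $|\zeta-\rho|<1$ contribute at most $C(q)(\diam D)^{2-q}$ to $\|J\|_q^q$. Elsewhere $|J_\Sigma|\le c\cos\eta$. Therefore Lemma~\ref{l:int} shows that (\ref{e:crit}) implies (\ref{e:Jq}).

For $p=\infty$, condition (\ref{e:crit}) says that the hyperbolic geodesics have bounded Euclidean length. By the Gehring--Hayman theorem \cite[Theorem 4.20]{Po}, a geodesic segment is at most $c$ times as long as any curve in $D$ with the same endpoints. So (\ref{e:crit}) holds if and only if the inner diameter is finite.
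\end{proof}

\section{Proofs of Theorem~\ref{t3} and Corollary~\ref{c1}}\label{s6}
\begin{proof}[Proof of Theorem~\ref{t3}]
Part (a) follows from Theorem~\ref{t1}(a), Lemma~\ref{l:geo}, (\ref{e:3G}) and (\ref{e:area}). We prove (b) in three steps. We may assume that $\beta|D|\le1$.

Step 1. Let $f:\DD\to D$ be the universal covering map and let $f(\hat x)=x$. The geodesics $\gamma$ from $x$ to $y$ correspond bijectively to the endpoints $y_\gamma\in f^{-1}(y)$ of their lifts starting at $\hat x$. Let $\hat b$ be given by (\ref{e:pull}), and let $\tG_\DD$ be the Green function of $\Delta+\hat b\cdot\nabla$ in $\DD$. Then
\begin{equation}\label{e:cover}
\tG(x,y)=\sum_\gamma\tG_\DD(\hat x,y_\gamma)\,.
\end{equation}
Indeed, each finite partial sum is at most $\tG(f(\cdot),y)$ by minimality. The full sum is invariant under the deck transformations, so it defines a nonnegative fundamental solution on $D$. This majorizes $\tG(\cdot,y)$, again by minimality.

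By (\ref{e:cover}) with $b=0$ and by (\ref{e:area}),
\begin{equation}\label{e:lift}
\int_\DD G_\DD(w,z)|f'(z)|^2dz=\int_DG(f(w),z)\,dz\le\frac{|D|}{4\pi}\,,\qquad w\in\DD\,.
\end{equation}
Since $|f'|^2$ is subharmonic, the case $w=0$ gives $|f'(0)|^2\le|D|/\pi$. Composing $f$ with automorphisms of $\DD$, we see that $|\hat b|\le(\beta|D|)^{1/2}\lambda_\DD$. So Theorem~\ref{t1}(b) applies to $\hat b$ if $\beta|D|$ is small.

Let $m_\gamma$ and $W_\gamma$ be the quantities $m$ and $W$ for $\DD$, $\hat b$, $\hat x$ and $y_\gamma$. We put
$$\tau_\gamma=\int_\DD m_\gamma|f'|^2dz\,,\qquad
g_\gamma=G_\DD(\hat x,y_\gamma)\exp\Big(\frac12\int_\gamma b\Big)\,.$$
The sum in (\ref{e:series}) equals $2\pi\sum_\gamma g_\gamma$. By Lemma~\ref{l:geo} and (\ref{e:lift}),
\begin{equation}\label{e:Wg}
\Big|W_\gamma-\frac12\int_\gamma b\,\Big|\le c\beta\tau_\gamma+c\,.
\end{equation}
Together with Theorem~\ref{t1}(b) this gives, for an absolute constant $c_0$,
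\begin{equation}\label{e:up}
\tG_\DD(\hat x,y_\gamma)\le c\,g_\gamma\,e^{c_0\beta\tau_\gamma}\,.
\end{equation}

Step 2. The numbers $\tau_\gamma$ are in general unbounded. To control them we add a constant potential $V\ge0$. Let $Pw=\tG_\DD(|f'|^2w)$ and
$$u_\gamma=\sum_{n=0}^\infty V^nP^n\,\tG_\DD(\cdot,y_\gamma)\,.$$
By (\ref{e:cover}), summation over $\gamma$ turns $P^n\tG_\DD(\cdot,y_\gamma)$ into the lift of the $(n+1)$-st iterate of the kernel $\tG$. If $V|D|$ is small enough, then Lemma~\ref{l:life} yields
\begin{equation}\label{e:gauge}
\sum_\gamma u_\gamma\le2\,\tG(f(\cdot),y)\,.
\end{equation}
In particular $u_\gamma$ solves $\Delta u+\hat b\cdot\nabla u+V|f'|^2u=0$ off $y_\gamma$. We apply Lemma~\ref{l:low} to $u_\gamma$ in hyperbolic discs centered at $y_\gamma$, and let the radius tend to infinity as in the proof of Lemma~\ref{l:red}. We obtain
$$u_\gamma(\hat x)\ge G_\DD(\hat x,y_\gamma)\exp\big(W_\gamma+(V-\beta/4)\tau_\gamma\big)\,.$$
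By (\ref{e:Wg}), after enlarging the absolute constant $c_0$,
\begin{equation}\label{e:down}
u_\gamma(\hat x)\ge c^{-1}g_\gamma\,e^{(V-c_0\beta)\tau_\gamma}\,.
\end{equation}

Step 3. We take $V=3c_0\beta$, which is allowed in (\ref{e:gauge}) if $\beta|D|$ is small. Let
$$Z(s)=\sum_\gamma g_\gamma\,e^{sc_0\beta\tau_\gamma}\,.$$
By (\ref{e:cover}) and (\ref{e:up}), $\tG(x,y)\le cZ(1)$. By (\ref{e:gauge}) and (\ref{e:down}), $Z(0)\le Z(2)\le c\,\tG(x,y)$. The Cauchy--Schwarz inequality now gives
$$\tG(x,y)^2\le cZ(1)^2\le cZ(0)Z(2)\le cZ(0)\,\tG(x,y)\,.$$
Thus $Z(0)\approx\tG(x,y)$, which is (\ref{e:series}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
If $b$ is a gradient, then its line integrals in a bounded domain are bounded, and Theorem~\ref{t3}(a) gives comparability. Otherwise we may assume, after a translation, that $\curl b(0)\ne0$. For large $\xi_0$ we let
$$\Omega=\{\xi+i\eta:\ \xi>\xi_0,\ |\eta|<1/\xi\}\,,\qquad f(\zeta)=\zeta^{-1/2}e^{i\zeta}\,.$$

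We claim that $f$ is injective on $\overline\Omega$. Write $f=e^{iF}$, where $F(\zeta)=\zeta+\frac i2\log\zeta$. The function $F$ is injective in the half-plane $\xi>1$, because ${\rm Re}\,F'>0$ there. Suppose that $\zeta,\zeta'\in\overline\Omega$ and $F(\zeta')=F(\zeta)+2\pi n$ with an integer $n\ge1$. The real parts give $\xi'\ge\xi+6$, and the imaginary parts give $\log|\zeta'/\zeta|\le4/\xi$. For large $\xi_0$ these two inequalities are incompatible, which proves the claim.

Since $f$ has no zeros and tends to $0$ at infinity in $\overline\Omega$, the set $D=f(\Omega)$ is a Jordan domain. By the symmetry of $\Omega$, the spiral $f((\xi_0,\infty))$ is a hyperbolic geodesic of $D$. In polar coordinates it is given by $r=\xi^{-1/2}$ and $\vartheta=\xi$.

Let $\phi(z)$ be the line integral of $b$ over the segment $[0,z]$. Then
$$b_1dx_1+b_2dx_2=d\phi+B\,d\vartheta\,,\qquad B=\int_0^rs\,\curl b(se^{i\vartheta})\,ds\,.$$
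As $r\to0$ we have $B/r^2\to\curl b(0)/2\ne0$. Since $\phi$ is bounded on $D$ and $\int^\infty d\xi/\xi=\infty$, the line integrals of $b$ along the spiral are unbounded. By Theorem~\ref{t3}(a), $\tG$ and $G$ are not comparable in $D$.
\end{proof}

For the rotation we have $\phi=0$ and $B=r^2$, which gives the example in the Introduction.

\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{l:life}]
We follow the level set argument of \cite{CM} and \cite{Ch}. Suppose that $U\subset D$ is bounded and open, $-Lw\le1$ in $U$ and $w\le0$ on $\partial U$. Then
\begin{equation}\label{e:st}
w\le c\,|U|\,.
\end{equation}
This is \cite[Theorem 8.16]{GT}, applied after a dilation which makes $|U|=1$ and $|b|\le1$. In particular $\int_D\tG(x,z)\,dz\le c|D|$, so $L$ has a finite Green function in $D$. By monotone convergence we may now assume that $D$ is smooth and bounded.

Let $H=\tG(\cdot,y)$. For $j\in\ZZ$ we let
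$$A_j=\{2^j\le H<2^{j+1}\}\,,\qquad U_j=\{2^{j-1}<H<2^{j+2}\}\,.$$
Let $w_j=\tG\mathbf 1_{A_j}$ and $M_j=\max w_j$. By the maximum principle, $M_j$ is attained on $\overline{A_j}$, and $w_j\le M_j\min(1,2^{-j}H)$.

Let $\ell$ be the affine function with $\ell(2^{j-1})=1/2$ and $\ell(2^{j+2})=1$. We apply (\ref{e:st}) to $w_j-M_j\ell(H)$ in $U_j$. Since $\ell(H)\le5/7$ on $\overline{A_j}$, we get $M_j\le c|U_j|$. Therefore
$$\tG H\le\sum_j2^{j+1}w_j\le2H\sum_jM_j\le c\,|D|\,H\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:int}]
I. Let $q>1$. For $F$ univalent in $\DD$ we have
$$\int_0^{2\pi}|F'(re^{i\vartheta})|\,d\vartheta\le c\,|F'(0)|\,(1-r)^{-2}\,.$$
This follows from Littlewood's bound for the integral means of $F-F(0)$ and the distortion estimate for $zF'/(F-F(0))$, see \cite[Chapter 2]{Du}. Since $q-2(2-q)>-1$, H\"older's inequality gives
$$\int_\DD(1-|z|)^q|F'|^{2-q}dz\le C(q)\,|F'(0)|^{2-q}\,.$$
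We apply this to $F(z)=f\big(j+\log\frac{1+z}{1-z}\big)$, $j\in\ZZ$. On the rectangle $j\le\xi\le j+1$ the change of variables is bi-Lipschitz, and $\cos\eta\approx1-|z|$. So the rectangle contributes at most $C(q)|f'(j)|^{2-q}$. By the distortion theorem this is at most $C(q)\int_j^{j+1}|f'(\xi)|^{2-q}d\xi$, and we sum over $j$.

II. Let $q=1$. The above estimate now diverges logarithmically, and we argue globally. We may assume that $\gamma=f(\RR)$ has finite length. Then $\overline\gamma$ is a rectifiable Jordan arc or Jordan curve.

Define $\omega(f(\zeta))=\pi/2-|\eta|$ on $D$, and $\omega=0$ off $D$. On $D\setminus\gamma$ the function $\omega$ is harmonic, and $|\nabla\omega|\circ f=1/|f'|$. By Koebe's theorem,
$$\int_\Sigma|f'|\cos\eta\;d\xi\,d\eta\approx\int_D\delta\,|\nabla\omega|^2dz\,,\qquad|\nabla\omega|\le c/\delta\,.$$
The points where $\omega$ exceeds a given positive number lie within a bounded hyperbolic distance of $\gamma$. Hence $\omega$ tends to $0$ at every point of $\partial D\setminus\overline\gamma$. It follows that $\omega^2$ is bounded and subharmonic in $\CC\setminus\overline\gamma$, and $\Delta(\omega^2)\ge2|\nabla\omega|^2\mathbf 1_D$ there.

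Take a circle of radius $2\diam D$ centered in $D$, and join it to $\overline\gamma$ by a shortest segment. Let $\mathcal C$ be the union of the circle, the segment and $\overline\gamma$. This is a connected set of length
$$\HH(\mathcal C)\le\int_\RR|f'(\xi)|\,d\xi+c\diam D\,.$$
Let $d(z)=\dist(z,\mathcal C)$. We estimate the integral of $\delta|\nabla\omega|^2$ separately over $\{d\ge\delta/4\}$ and $\{d<\delta/4\}$.

The complement of $\mathcal C$ has at most two bounded components. Let $U$ be one of them and let $g:\DD\to U$ be conformal. The boundary curve of $g$ traverses $\mathcal C$ at most twice, so $g'$ is in the Hardy space $H^1$, with norm at most $c\,\HH(\mathcal C)$. The function $\phi=\omega^2\circ g$ is subharmonic and $0\le\phi\le\pi^2/4$. So the Green potential of $\Delta\phi$ is at most $\pi^2/4$, and $(1-|z|)\Delta\phi$ is a Carleson measure of norm at most $c$. By Koebe's theorem and Carleson's embedding theorem \cite[Chapters II and VI]{Ga},
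$$\int_Ud\;\Delta(\omega^2)\le c\int_\DD|g'|\,(1-|z|)\,\Delta\phi\le c\,\HH(\mathcal C)\,.$$
This bounds the integral over $\{d\ge\delta/4\}$.

If $d(z)<\delta(z)/4$, then $\HH(\mathcal C\cap B(z,\delta(z)/2))\ge\delta(z)/4$, because $\mathcal C$ is connected. By Fubini's theorem,
$$\int_{\{d<\delta/4\}}\delta|\nabla\omega|^2dz\le c\int_D\frac{\HH\big(\mathcal C\cap B(z,\delta(z)/2)\big)}{\delta(z)^2}\,dz\le c\,\HH(\mathcal C)\,.\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} A.~Ancona. First eigenvalues and comparison of Green's functions for elliptic operators on manifolds or domains. {\em J. Anal. Math.}, 72:45--92, 1997.

\bibitem{BBC} L.~Baratchart, A.~Borichev, and S.~Chaabi. Pseudo-holomorphic functions at the critical exponent. {\em J. Eur. Math. Soc.}, 18:1919--1960, 2016. arXiv:1309.3079.

\bibitem{BB} R.~F. Bass and K.~Burdzy. Conditioned Brownian motion in planar domains. {\em Probab. Theory Related Fields}, 101:479--493, 1995.

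\bibitem{Ch} K.~L. Chung. The lifetime of conditional Brownian motion in the plane. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 20:349--351, 1984.

\bibitem{CM} M.~Cranston and T.~R. McConnell. The lifetime of conditioned Brownian motion. {\em Z. Wahrsch. Verw. Gebiete}, 65:1--11, 1983.

\bibitem{CZ} M.~Cranston and Z.~Zhao. Conditional transformation of drift formula and potential theory for $\frac12\Delta+b(\cdot)\cdot\nabla$. {\em Comm. Math. Phys.}, 112:613--625, 1987.

\bibitem{Du} P.~L. Duren. {\em Univalent Functions}. Springer, 1983.

\bibitem{FNV} M.~Frazier, F.~Nazarov, and I.~E. Verbitsky. Global estimates for kernels of Neumann series and Green's functions. {\em J. Lond. Math. Soc.}, 90:903--918, 2014.

\bibitem{Ga} J.~B. Garnett. {\em Bounded Analytic Functions}. Academic Press, 1981.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. {\em Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

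\bibitem{GH} A.~Grigor'yan and W.~Hansen. Lower estimates for a perturbed Green function. {\em J. Anal. Math.}, 104:25--58, 2008.

\bibitem{Ha} W.~Hansen. 3G-inequality for planar domains. {\em Probab. Theory Related Fields}, 152:357--366, 2012.

\bibitem{Ho} S.~Hofmann. The Dirichlet problem for elliptic equations with singular drift terms. arXiv:2502.03665, 2025.

\bibitem{IR} A.~Ifra and L.~Riahi. Estimates of Green functions and harmonic measures for elliptic operators with singular drift terms. {\em Publ. Mat.}, 49:159--177, 2005.

\bibitem{KS} P.~Kim and R.~Song. Two-sided estimates on the density of Brownian motion with singular drift. {\em Illinois J. Math.}, 50:635--688, 2006.

\bibitem{KM} V.~Kozlov and V.~Maz'ya. Asymptotic formula for solutions to the Dirichlet problem for elliptic equations with discontinuous coefficients near the boundary. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2:551--600, 2003.

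\bibitem{MM} V.~Maz'ya and R.~McOwen. Asymptotics for solutions of elliptic equations in double divergence form. arXiv:math/0602558, 2006.

\bibitem{My} P.~J. Myrberg. \"Uber die Existenz der Greenschen Funktionen auf einer gegebenen Riemannschen Fl\"ache. {\em Acta Math.}, 61:39--79, 1933.

\bibitem{OPS} B.~Osgood, R.~Phillips, and P.~Sarnak. Extremals of determinants of Laplacians. {\em J. Funct. Anal.}, 80:148--211, 1988.

\bibitem{Pa} A.~Pathak. A counterexample for pointwise upper bounds on Green's function with a singular drift at boundary. arXiv:2405.13313, 2024.

\bibitem{Po} Ch.~Pommerenke. {\em Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem{Ve} R.~Vershynin. {\em High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
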